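\documentclass[10pt, reqno]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\oxi}{{\overline{\xi}}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title{A short proof of Petersen's fibration theorem for the weak Hilbert property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y\to Z$ be a smooth proper morphism of smooth connected varieties in characteristic zero. Petersen proved that $Y$ has the weak Hilbert property as soon as $Z$ has the Hilbert property and the generic fibre has the weak Hilbert property. We give a short proof that uses no fundamental groups. It rests on the observation that if a ramified cover of $Y$ is \'etale over the generic fibre, then it has no rational section over $Z$. The only substantial inputs are purity of the branch locus and Zariski's connectedness theorem. With Grothendieck's purity theorem added, the argument extends to proper flat morphisms with normal fibres.
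\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Previous work}

The Hilbert property (HP) of Colliot-Th\'el\`ene--Sansuc \cite{CS} and Serre \cite{Ser} expresses that Hilbert's irreducibility theorem holds on a given variety. Over number fields, \'etale covers of proper varieties obstruct it. Corvaja and Zannier \cite{CZ} therefore proposed the weak Hilbert property (WHP), which takes only ramified covers into account. See \cite{FJ} for a survey.

\begin{defi}
Let $K$ be a field of characteristic zero and $Y$ a normal connected $K$-variety. A {\bf cover} of $Y$ is a finite surjective $K$-morphism $X\to Y$ with $X$ normal and connected. A set $\Sigma\subset Y(K)$ is {\bf thin} (resp. {\bf strongly thin}) if there are finitely many covers $g_i: X_i\to Y$, all of degree at least $2$ (resp. all ramified), such that $\Sigma\setminus\bigcup_i g_i(X_i(K))$ is not Zariski dense in $Y$. The variety $Y$ has {\bf HP} (resp. {\bf WHP}) if $Y(K)$ is not thin (resp. not strongly thin).
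\end{defi}

Bary-Soroker, Fehm and Petersen showed that the total space of a fibration has HP if the base and the generic fibre do \cite[Prop.~3.4]{BFP}. They asked whether the total space has WHP if the base has HP and the generic fibre only has WHP \cite[Question~3.6]{BFP}. Petersen \cite[Thm.~1.6]{Pet} gave a positive answer for smooth proper morphisms of smooth varieties. Together with the work of Corvaja, Demeio, Javanpeykar, Lombardo and Zannier \cite{CDJLZ}, this yields WHP for certain non-constant abelian schemes \cite[Cor.~1.9]{Pet}.

The difficulty lies in those ramified covers of the total space that become \'etale over the generic fibre, since WHP of the generic fibre says nothing about them. For products they were described in \cite[Lemma~2.17]{CDJLZ}. Petersen extends this description by means of the homotopy exact sequence of \cite[XIII.4]{SGA1} and a classification of covers through relative normalization. He shows that, after passing to an auxiliary \'etale cover, such a cover maps to a ramified cover of the base. He then deduces that its pullback along a section contributes only a strongly thin set. These steps occupy \cite[Sections~3--6]{Pet}. We know of no other proof in the literature.

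\subsection{Main results}

Our purpose is to give a direct proof of Petersen's theorem.

\begin{thm}[{\cite[Thm.~1.6]{Pet}}]\label{thm:1}
Let $f: Y\to Z$ be a smooth proper morphism between smooth connected varieties over a field $K$ of characteristic zero. If $Z$ has HP over $K$ and the generic fibre of $f$ has WHP over the function field of $Z$, then $Y$ has WHP over $K$.
\end{thm}

The method tolerates some singular fibres. This gives further cases of \cite[Question~3.6]{BFP} and \cite[Conj.~1.8]{Pet}.

\begin{thm}\label{thm:2}
Theorem \ref{thm:1} remains true if the smoothness of $f$ is replaced by the assumption that $f$ is flat and its fibres over the codimension $1$ points of $Z$ are normal.
\end{thm}

For example, in relative dimension at least $2$ the fibres may have isolated singularities. We also give a short proof of Petersen's variant of Theorem \ref{thm:1} for non-proper morphisms (Proposition \ref{prop:EP}). His separate theorem on integral points \cite[Thm.~1.12]{Pet} is not treated here.

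\subsection{Strategy and outline of the paper}

We do not determine the structure of the difficult covers. We show instead that their generic fibres have no rational points.

\begin{lemm}\label{lemm:key}
Let $f: Y\to Z$ be a smooth proper morphism between smooth connected varieties over a field of characteristic zero. Let $\xi$ be the generic point and $F$ the function field of $Z$. Let $g: X\to Y$ be a cover such that $g_\xi: X_\xi\to Y_\xi$ is \'etale. If $X_\xi(F)\neq\emptyset$, then $g$ is \'etale.
\end{lemm}

The idea is to look at the fibre of $X$ over a codimension $1$ point of $Z$. An $F$-point of $X_\xi$ gives a section near that point, so the fibre is connected by Zariski's theorem. It is locally irreducible by Abhyankar's lemma, hence irreducible. An irreducible fibre that meets a section at a regular point of $X$ has multiplicity one, so $g$ cannot ramify along it.

Once the lemma is known, a single point of $Y_\xi(F)$ avoids all the given ramified covers, and the specialization argument of \cite[Prop.~3.4]{BFP} finishes the proof. The same argument is used in \cite[Prop.~6.2(b)]{Pet} for the covers that remain ramified over the generic fibre.

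The tools are classical. The use of Abhyankar's lemma and purity to control ramification along a smooth fibre goes back to Grothendieck \cite[X.3]{SGA1}, and pointwise criteria for ramification are studied by Cadoret and Tamagawa \cite{CT}. Lemma \ref{lemm:key} could also be extracted from the results of \cite{Pet}. Our contribution is the reduction of Theorem \ref{thm:1} to this statement, together with its direct proof.

Section \ref{sec:prelim} states the two theorems that we quote and proves the required form of Abhyankar's lemma. Lemma \ref{lemm:key} is proved in Section \ref{sec:key} and Theorem \ref{thm:1} in Section \ref{sec:main}. Section \ref{sec:compl} contains the extensions and is not needed for Theorem \ref{thm:1}. No result of \cite{Pet} is used in any proof.

\section*{Notation}

Varieties are separated schemes of finite type over a field. A point $x$ of a scheme $X$ has {\bf codimension} $d$ if $\dim\OOO_{X,x}=d$. The fibre of a $Z$-scheme $X$ over $z\in Z$ is written $X_z$. Throughout, $\xi$ denotes the generic point and $F$ the function field of the base $Z$. An unramified cover of a normal variety is \'etale \cite[18.10.1]{EGA4}, so for covers {\bf ramified} means the same as not \'etale. Given $f: Y\to Z$, we follow \cite{Pet} and call a cover $g$ of $Y$ {\bf vertical} if $g_\xi$ is \'etale.

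\section{Preliminaries}\label{sec:prelim}

\subsection{Purity and connectedness}

\begin{fact}[Purity of the branch locus, {\cite[X.3.1]{SGA1}}]\label{fact:purity}
Let $g: X\to Y$ be a finite surjective morphism of noetherian integral schemes, with $X$ normal and $Y$ regular. If $g$ is unramified at all codimension $1$ points of $X$, then $g$ is \'etale.
\end{fact}

\begin{fact}[Zariski's connectedness theorem, {\cite[4.3.2]{EGA3}}]\label{fact:conn}
Let $X$ be a proper scheme over a noetherian ring $R$. If $\Gamma(X,\OOO_X)=R$, then all fibres of $X\to\Spec(R)$ are connected.
\end{fact}

\subsection{Abhyankar's lemma}

\begin{rema}\label{rema:sh}
We use the basic properties of the strict henselization $\OOO\to\OOO^\sh$ of a noetherian local ring \cite[18.8]{EGA4}. It is faithfully flat, commutes with quotients, and preserves regularity and normality. The maximal ideal of $\OOO$ generates that of $\OOO^\sh$. Local homomorphisms extend to strict henselizations. If $g: X\to Y$ is finite and $y=g(x)$, then $\OOO_{X,x}^\sh$ is a direct factor of the algebra $(g_*\OOO_X)_y\otimes_{\OOO_{Y,y}}\OOO_{Y,y}^\sh$. A strictly henselian ring has no non-trivial connected finite \'etale algebras.
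\end{rema}

The next lemma is the simplest case of \cite[XIII.5.2, XIII.5.3]{SGA1}. We include the standard proof.

\begin{lemm}\label{lemm:abh}
Let $(A,\mm)$ be a strictly henselian regular local ring containing $\mathbb{Q}$, and let $t\in\mm\setminus\mm^2$. Let $B\supset A$ be a normal domain, finite over $A$, such that $B[1/t]$ is \'etale over $A[1/t]$. Then $B$ is $A$-isomorphic to $A_e:=A[T]/(T^e-t)$ for some $e\ge 1$.
\end{lemm}

\begin{proof}
Each $A_n$ is a strictly henselian local ring. It is regular, because a regular system of parameters $t,t_2,\dots,t_d$ of $A$ gives generators $T,t_2,\dots,t_d$ of its maximal ideal. In particular $A_n$ is a normal domain.

Let $L\subset M$ be the fraction fields of $A\subset B$, and let $n$ be a common multiple of the ramification indices of $M/L$ above the prime $tA$. Choose an $n$-th root $u$ of $t$ in an algebraic closure of $M$ and identify $A_n$ with $A[u]$. Let $B'$ be the integral closure of $A_n$ in $M(u)$.

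We check that $B'$ is unramified over $A_n$ at every height one prime $\qq$. For $t\notin\qq$ this holds because $B'[1/t]$ is a direct factor of the \'etale $A_n[1/t]$-algebra $(B\otimes_A A_n)[1/t]$. Suppose $t\in\qq$. In the discrete valuation ring $B_{\qq\cap B}$ write $t=w\pi^r$, with $w$ a unit and $\pi$ a uniformizer. Then $r$ divides $n$. Choose $\rho$ with $\rho^{n/r}=\pi$, so that $(u/\rho)^n=w$. The extension $M(\rho)/M$ is totally ramified with uniformizer $\rho$. The extension $M(\rho,u)/M(\rho)$ is generated by a root of a unit, so it is unramified. Hence $u$ is a uniformizer for every extension of the valuation to $M(\rho,u)$, and therefore also in $B'_\qq$. As $u\in A_n$ and the residue characteristic is zero, $B'$ is unramified over $A_n$ at $\qq$.

By Fact \ref{fact:purity}, $B'$ is \'etale over $A_n$. Thus $B'=A_n$ and $M\subset L(u)$. Since $A$ contains all roots of unity, $L(u)/L$ is cyclic of degree $n$, and $M=L(u^{n/e})$ for some divisor $e$ of $n$. Now $B$ and $A[u^{n/e}]\cong A_e$ are both the integral closure of $A$ in $M$.
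\end{proof}

\section{Vertical covers with a rational section}\label{sec:key}

\begin{proof}[Proof of Lemma \ref{lemm:key}]
By Fact \ref{fact:purity} it suffices to show that $g$ is \'etale at each codimension $1$ point $\eta$ of $X$. Put $z=f(g(\eta))$. The case $z=\xi$ holds by hypothesis. Otherwise $z$ has codimension $1$, because $g(\eta)$ has codimension $1$ and $f$ is flat. So $R=\OOO_{Z,z}$ is a discrete valuation ring. Let $t$ be a uniformizer. The scheme $X_R=X\times_Z\Spec(R)$ is integral and proper over $R$, so an $F$-point of $X_\xi$ extends to a section
$$s:\Spec(R)\to X_R.$$

{\em Step 1: $X_z$ is connected.} The ring $\Gamma(X_R,\OOO_{X_R})$ is a domain, finite over $R$. The kernel of the $R$-algebra homomorphism $s^*:\Gamma(X_R,\OOO_{X_R})\to R$ is a prime lying over $(0)$, hence is zero. Thus $\Gamma(X_R,\OOO_{X_R})=R$, and Fact \ref{fact:conn} applies.

\smallskip
{\em Step 2: $X_z$ is irreducible.} For $x\in X_z$ put $A=\OOO_{Y,g(x)}^\sh$ and $B=\OOO_{X,x}^\sh$. The rings $A$ and $A/tA$ are regular because $Y$ and $Y_z$ are regular. So $t\in\mm\setminus\mm^2$, where $\mm$ is the maximal ideal of $A$. By Remark \ref{rema:sh}, $B$ is a normal domain and a direct factor of a flat base change of the torsion-free sheaf $g_*\OOO_X$. Hence $A\to B$ is finite and injective. It becomes \'etale after inverting $t$, because $g_\xi$ is \'etale. Lemma \ref{lemm:abh} gives an integer $e(x)\ge 1$ with
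\begin{equation}\label{eq:local}
B\cong A[T]/(T^{e(x)}-t).
\end{equation}
In particular $(B/tB)_\red=A/tA$ is a domain. As $\Spec(B/tB)$ surjects onto $\Spec(\OOO_{X_z,x})$, only one irreducible component of $X_z$ passes through $x$. The irreducible components of $X_z$ are therefore disjoint, and by Step 1 there is just one. Its generic point is $\eta$, since $\eta$ has codimension $1$ in $X$.

\smallskip
{\em Step 3: $g$ is \'etale at $\eta$.} Take $x=s(z)$ in \eqref{eq:local}. The section induces a local $R$-algebra homomorphism $\OOO_{X,x}\to R$, which extends to $B\to R^\sh$. Hence $t$ is an $e(x)$-th power in $R^\sh$. But $t$ is a uniformizer of the discrete valuation ring $R^\sh$, so $e(x)=1$. Thus $B=A$, which means that $g$ is \'etale at $x$. The \'etale locus of $g$ is open and $x$ is a specialization of $\eta$ by Step 2, so $g$ is \'etale at $\eta$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:main}

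\begin{proof}[Proof of Theorem \ref{thm:1}]
Fix finitely many ramified covers $g_i: X_i\to Y$ and a dense open set $V\subset Y$. We must find a point of $V(K)$ that lifts to no $X_i(K)$.

For each $i$, either the cover $g_{i,\xi}$ of $Y_\xi$ is ramified, or $X_{i,\xi}(F)=\emptyset$ by Lemma \ref{lemm:key}. Since $Y_\xi$ has WHP, there is therefore a point
$$\sigma\in V_\xi(F)\setminus\bigcup_i g_{i,\xi}(X_{i,\xi}(F)).$$
Spread $\sigma$ out to a $Z$-morphism $s: D\to V$ on a dense open set $D\subset Z$, and form the finite $D$-scheme
$$W=\coprod_i\,(X_i\times_{Y,s}D)_\red.$$
Its generic fibre is reduced and, by the choice of $\sigma$, has no $F$-point. So $W_\xi=\coprod_j\Spec(F_j)$ for finitely many finite field extensions $F_j/F$, each of degree at least $2$. The normalization $Z_j$ of $Z$ in $F_j$ is a cover of $Z$ of degree at least $2$. The schemes $W$ and $\coprod_j Z_j$ have the same generic fibre, so after shrinking $D$ they are isomorphic over $D$.

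Since $Z$ has HP, some $z\in D(K)$ lifts to no $Z_j(K)$, and hence does not lift to $W(K)$. If $s(z)=g_i(x)$ with $x\in X_i(K)$, then $(x,z)$ would be a $K$-point of $W$ above $z$. Thus $s(z)\in V(K)$ lifts to no $X_i(K)$.
\end{proof}

\section{Complements}\label{sec:compl}

\subsection{Proof of Theorem \ref{thm:2}}

For singular fibres we need a second purity theorem.

\begin{fact}[Grothendieck, {\cite[X.3.4]{SGA2}}]\label{fact:lci}
Let $\OOO$ be a noetherian local complete intersection ring of dimension at least $3$. Every finite \'etale scheme over the punctured spectrum of $\OOO$ extends to a finite \'etale scheme over $\Spec(\OOO)$.
\end{fact}

\begin{lemm}\label{lemm:abh2}
Lemma \ref{lemm:abh} holds for every non-zero $t\in\mm$ such that $A/tA$ is normal.
\end{lemm}

\begin{proof}
The ideal $tA$ is still prime, and $A_n=A[T]/(T^n-t)$ is a strictly henselian local complete intersection ring. At primes not containing $T$ it is \'etale over $A$, hence regular. It is also regular at primes of height at most $2$ that contain $T$, because $T$ is not a zero divisor and $A_n/TA_n=A/tA$ is regular in codimension at most $1$. By Serre's criterion $A_n$ is a normal domain.

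The proof of Lemma \ref{lemm:abh} now applies, except for the passage from ``$B'$ is unramified over $A_n$ in codimension $1$'' to ``$B'$ is \'etale over $A_n$''. Suppose that $B'$ is not \'etale over $A_n$, and let $\pp$ be minimal among the primes of $A_n$ over which it fails to be \'etale. By Fact \ref{fact:purity} the ring $(A_n)_\pp$ is not regular, so it has dimension at least $3$. By Fact \ref{fact:lci}, $B'_\pp$ agrees over the punctured spectrum with a finite \'etale $(A_n)_\pp$-algebra. Both algebras are the integral closure of $(A_n)_\pp$ in $M(u)$, so they are equal. This contradicts the choice of $\pp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Apart from flatness, the smoothness of $f$ was used only in Step 2 of Section \ref{sec:key}, to see that $A/tA$ is regular. Under the present hypothesis $A/tA$ is a normal local ring, hence a domain, and Lemma \ref{lemm:abh2} gives \eqref{eq:local}. The rest of Sections \ref{sec:key} and \ref{sec:main} is unchanged.
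\end{proof}

\begin{exam}
Lemma \ref{lemm:key} does not extend to all proper flat morphisms with integral fibres. Let $Y\to\mathbb{P}^1_{\mathbb{C}}$ be the elliptic surface obtained by blowing up the base points of a general pencil of plane cubics. Its singular fibres are irreducible nodal curves. Let $g: X\to Y$ be the normalization of $Y$ in the function field extension given by multiplication by $2$ on $Y_\xi$. Then $g$ is vertical of degree $4$ and $X_\xi(F)\neq\emptyset$. Yet $g$ is ramified, because $Y$ is simply connected. In particular our method does not reach the open problem on elliptic surfaces in \cite[Section~10]{Pet}.
\end{exam}

\subsection{Non-proper morphisms}

Petersen's results for non-proper morphisms are derived from the following statement, which takes an injectivity property of fundamental groups as a hypothesis. Here too, it is enough to show that the relevant points do not lift to vertical ramified covers.

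\begin{prop}[{\cite[Thm.~7.1]{Pet}}]\label{prop:EP}
Let $f: Y\to Z$ be a smooth morphism between smooth connected varieties over a field of characteristic zero. Suppose that the geometric generic fibre $Y_\oxi$ is connected and that $\pi_1(Y_\oxi)\to\pi_1(Y)$ is injective. Let $\Sigma\subset Y_\xi(F)$ consist of the points that extend to a section over some open set $D\subset Z$ containing all codimension $1$ points. If $Z$ has HP and $\Sigma$ is not strongly thin in $Y_\xi$, then $Y$ has WHP.
\end{prop}

\begin{proof}
Let $g: X\to Y$ be a vertical cover, and suppose that $\sigma=g(x)$ lies in $\Sigma$ for some $x\in X_\xi(F)$. We show that $g$ is \'etale. The proof in Section \ref{sec:main} then applies, with the point $\sigma$ there chosen in $\Sigma$.

Use the base points induced by a geometric point above $x$. The map $q:\pi_1(Y_\xi)\to\pi_1(Y)$ is surjective because $Y$ is normal \cite[V.8.2]{SGA1}. The group $\pi_1(Y_\xi)$ is an extension of $\Gal(F)$ by $\pi_1(Y_\oxi)$ \cite[IX.6.1]{SGA1}, split by $\sigma_*$. Write an element of $\ker(q)$ as $a\,\sigma_*(\tau)$ with $a\in\pi_1(Y_\oxi)$ and $\tau\in\Gal(F)$. Let $D$ be an open set as in the statement over which $\sigma$ extends. The image of $\tau$ in $\pi_1(Z)$ is trivial, and $\pi_1(D)=\pi_1(Z)$ by Fact \ref{fact:purity}. As $\sigma:\Spec(F)\to Y$ factors through $D$, we get $q(\sigma_*(\tau))=1$. So $q(a)=1$, and $a=1$ by hypothesis. Therefore
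$$\ker(q)\subset\sigma_*(\Gal(F))\subset g_*(\pi_1(X_\xi)).$$
Hence $X_\xi\to Y_\xi$ is the restriction of a connected finite \'etale cover of $Y$. That cover is the normalization of $Y$ in the function field of $X$, so it is $X$.
\end{proof}

\end{document}
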